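\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\uG}{{\underline{G}}}
\newcommand{\uH}{{\underline{H}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
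\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\back}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Pollack--Wan--Zydor theorems]{A short proof of the Pollack--Wan--Zydor theorems on period integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack, Wan and Zydor showed, for six spherical varieties, that a nonzero period of a generic cusp form forces an L-function to have a pole or a nonzero central value. We derive all six theorems from one formula for the period of a pseudo-Eisenstein series. Only one orbit contributes to this period, because the total contribution of the others satisfies a linear recurrence and decays faster than every exponential. The proof needs no relative truncation, no regularized periods and no classification of orbits.
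\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $k$ is a number field with adele ring $\BA$, and $[R]=R(k)\back R(\BA)$ for a $k$-group $R$. Consider reductive $k$-groups $H\to G$. Write $A_G$ for the split center of $G$ and $\bar H$ for the image of $H$ in $G/A_G$. All cuspidal representations $\pi$ of $G(\BA)$ are taken to be trivial on $A_G(\BA)$. The period
$$\CP_H(\phi)=\int_{[\bar H]}\phi(h)\,dh$$
converges absolutely and is continuous on the smooth vectors of $\pi$ \cite{AGR}. We call $\pi$ \emph{$H$-distinguished} if $\CP_H$ is nonzero on $\pi$. In the cases below the kernel of $H\to\bar H$ is trivial or $\Gm$, so this is the usual period modulo the center.

Pollack, Wan and Zydor \cite{PWZ} related distinction to L-functions for six pairs $(G,H)$. The purpose of this note is to prove their theorems by a single short argument.

\subsection{The main results}
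All the theorems of this subsection are due to \cite{PWZ}. The L-functions are the completed ones of Langlands and Shahidi.

\subsubsection{The orthogonal models}
Here $G$ is split, while $H$ may be any form.

\begin{thm}\label{thm SO}
Let $\pi$ be a generic, $H$-distinguished cuspidal representation of $G(\BA)$.
\begin{enumerate}
\item If $(G,H)=(\SO_{2n+1},\SO_{n+1}\times\SO_n)$, then $L(1/2,\pi)\neq0$.
\item If $(G,H)=(\SO_{2n},\SO_{n+1}\times\SO_{n-1})$, then $L(s,\pi)$ has a pole at $s=1$.
\end{enumerate}
\end{thm}

In the even case we take $n\geq2$. (For $n=1$ only the trivial character is distinguished, and everything is immediate.)

\subsubsection{The model $(\RU_{2n},\RU_n\times\RU_n)$}
Let $G$ be the quasi-split unitary group for a quadratic extension $k'/k$. Again $H$ may be any form.

\begin{thm}\label{thm U}
Let $\pi$ be a generic, $H$-distinguished cuspidal representation with trivial central character, and let $\Pi$ be its base change to $\GL_{2n}(\BA_{k'})$. Then $L(1/2,\Pi)\neq0$. If moreover $\Pi$ is cuspidal and $\pi_{v_0}$ is a discrete series at a place $v_0$ split in $k'$, then $L(s,\Pi,\wedge^2)$ has a pole at $s=1$.
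\end{thm}

\begin{rmk}
Chen and Gan \cite{CG} obtain the nonvanishing through the theta correspondence, and they note that the orthogonal models can be approached in the same way. For the relative trace formula approach, see \cite{LXZ}.
\end{rmk}

\subsubsection{The Jacquet--Guo model}
Let $(G,H)=(\GL_{2n},\Res_{k'/k}\GL_n)$.

\begin{thm}\label{thm JG}
If $\pi$ is cuspidal and $H$-distinguished, then $L(1/2,\pi)\neq0$ and $L(s,\pi,\wedge^2)$ has a pole at $s=1$.
\end{thm}

\begin{rmk}
This was known earlier under local hypotheses \cite{FMW}. Matringe, Offen and Yang \cite{MOY} have since proved it, also for inner forms, using intertwining periods.
\end{rmk}

\subsubsection{The model $(\GE_6,A_1\times A_5)$}
Let $G$ be the split group $\GE_6$ and $B$ a quaternion algebra. Let $H$ be the group of pairs in $B^\times\times\GL_3(B)$ with equal reduced norms, and let $\rho$ be a $27$-dimensional fundamental representation of $\mathrm{E}_6^{sc}(\BC)$.

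\begin{thm}\label{thm E6}
If $\pi$ is generic, cuspidal and $H$-distinguished, and $L(2,\pi,\rho)\neq0$, then $L(s,\pi,\rho)$ has a pole at $s=1$.
\end{thm}

\subsubsection{The model $(\GL_4\times\GL_2,\GL_2\times\GL_2)$}
The embedding is $(a,b)\mapsto(\mathrm{diag}(a,b),a)$, and $\rho=\wedge^2\otimes\mathrm{std}$.

\begin{thm}\label{thm GL4}
If $\pi$ is cuspidal and $H$-distinguished, and $L(3/2,\pi,\rho)\neq0$, then $L(1/2,\pi,\rho)\neq0$.
\end{thm}

See \cite{CGT} for the relation with Shalika periods and for the converse direction.

\subsubsection{Poles of Eisenstein series, and the local theorem}
Up to central tori, each of the six groups $G$ is a maximal Levi subgroup of a larger group $\uG$. The theorems above rest on the following one, in which $G$ need not be quasi-split.
$$\begin{array}{c|cccccc}
G&\SO_{2n+1}&\SO_{2n}&\RU_{2n}&\GL_{2n}&\GE_6&\GL_4\times\GL_2\\ \hline
\uG&\SO_{2n+3}&\SO_{2n+2}&\RU_{2n+2}&\Sp_{4n}&\mathrm{E}_7^{sc}&\mathrm{PGSO}_{10}\\
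s_0&1/2&1&1/2&1/2&1&1/2
\end{array}$$

\begin{thm}\label{thm pole}
In each of the six models, let $\pi$ be an $H$-distinguished cuspidal representation which is generic at one finite place. Then some Eisenstein series on $\uG$ induced from $\pi$ has a pole at $s=s_0$.
\end{thm}

We also recover the three local theorems stated in the introduction of \cite{PWZ}. The multiplicity formula of \cite[\S9.5]{PWZ} is independent of these results and is not discussed.

\begin{thm}\label{thm local}
Let $F$ be a $p$-adic field. Take the model with $G=\SO_{2n}$, $\GL_{2n}$ or $\GE_6$, and let $\rho$ be the standard, exterior square or $27$-dimensional representation respectively. If $\pi$ is an irreducible tempered generic representation of $G(F)/A_G(F)$ and $\Hom_{H(F)}(\pi,1)\neq0$, then $L(s,\pi,\rho)$ has a pole at $s=0$.
\end{thm}

\subsection{Organization of the paper and remarks on the proofs}
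We work within the residue method of Jacquet--Rallis \cite{JR92} and Jiang \cite{J98}, in which a truncated Eisenstein series is integrated over a subgroup $\uH\subset\uG$. The difficulty is to show that only one $\uH$-orbit on the flag variety matters. For five of the models, \cite{PWZ} combines Zydor's relative truncation and regularized periods, Prasad's theorem on symmetric spaces, and a list of the relevant closed orbits. For the sixth it finds every orbit and its stabilizer, and proves convergence and vanishing for each.

Our argument never separates the unwanted orbits. We take their total contribution to the period of a pseudo-Eisenstein series and translate the test function towards the cusp. The resulting sequence decays faster than every exponential, by reduction theory. It also satisfies a linear recurrence, by genericity at one place. Hence it is zero. After this, each model requires only three elementary checks.

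This combination of decay and recurrence is what we believe to be new. The groups $\uG$, the passage from poles to L-functions, the local argument of \S\ref{sec local} and the plan for the second half of Theorem \ref{thm U} come from \cite{PWZ}. Our $\uH$ is one factor of the subgroup used there; periods over a single orthogonal factor appear in \cite{GJS}. Periods of pseudo-Eisenstein series were computed orbit by orbit in \cite{JLR} and, in the setting closest to ours, by Lapid and Offen \cite{LO}. Further credits accompany the lemmas.

Section 2 collects standard material. Section 3 contains the general argument, and Sections 4--8 apply it to the models.

\section{Eisenstein series and the truncation operator}

\subsection{General notations}
Let $\uH\subset\uG$ be connected reductive $k$-groups with anisotropic centers, so that $[\uH]$ has finite volume. Let $\Fh\subset\Fg$ be their Lie algebras. Fix a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\Fg$.

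For a cocharacter $\mu$, possibly with real coefficients, let $P(\mu)\subset\uG$ be the parabolic subgroup on whose Lie algebra $\mu$ has weights $\geq0$. Fix a $k$-cocharacter $\lambda$ of $\uH$. We assume that $P=P(\lambda)=MN$ is a maximal $k$-parabolic subgroup which is conjugate to its opposite; this will be evident in all the examples. Here $M$ is the centralizer of $A=\lambda(\Gm)$. The group $P_\uH=P\cap\uH$ is parabolic in $\uH$, with Levi subgroup $M_\uH=M\cap\uH$. Put
$$G_0=M/A,\qquad H_0=M_\uH/A.$$

Choose maximal split tori of $\uH$ and $\uG$ with $A\subset A_{0,\uH}\subset A_0$. Let $\Fa_\uH\subset\Fa_0$ be their real cocharacter spaces, and fix a norm on $\Fa_0$. For $X\in\Fa_0$, let $e^X\in A_0(\BA)$ be the usual archimedean element with $|\chi(e^X)|=e^{\chi(X)}$ for all characters $\chi$.

Let $\varpi\in X^*(M)\otimes\BR$ be the fundamental weight of $P$, normalized as in \cite{Sh90}, and let $\lambda_0$ be the multiple of $\lambda$ with $\varpi(\lambda_0)=1$. Fix a good maximal compact subgroup $K\subset\uG(\BA)$ and define
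$$t(nm\kappa)=\log|\varpi(m)|,\qquad n\in N(\BA),\ m\in M(\BA),\ \kappa\in K.$$
Then $\delta_P^{1/2}=e^{ct}$ on $M(\BA)$ for a constant $c>0$.

\subsection{Eisenstein series}\label{sec Eis}
Let $\pi$ be a cuspidal representation of $G_0(\BA)$. Let $\CA_\pi$ be the space of smooth $K$-finite functions $\phi$ on $N(\BA)M(k)\back\uG(\BA)$ such that every $\phi_g(m):=\delta_P(m)^{-1/2}\phi(mg)$ is a $\pi$-isotypic cusp form. It has countable dimension, and it is stable under multiplication by $K$-finite functions on $P(\BA)\back\uG(\BA)$. For $f:\BR\to\BC$ set
$$\theta_{f,\phi}(g)=\sum_{\gamma\in P(k)\back\uG(k)}f(t(\gamma g))\,\phi(\gamma g).$$

Taking $f(t)=e^{st}$ gives the Eisenstein series $E(\phi,s)$. Its constant term along $P$ is $e^{st}\phi+e^{-st}M(s)\phi$. Here $M(s)\phi\in\CA_{\pi'}$ for a Weyl conjugate $\pi'$ of $\pi$, and $E(\phi,s)$ and $M(s)\phi$ have the same poles. Fix a large $T$. The classical truncation $\Lambda^TE(\phi,s)$ is rapidly decreasing, locally uniformly in $s$ away from those poles. For $\mathrm{Re}(s)$ large it is given by
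\begin{equation}\label{trunc}
\Lambda^TE(\phi,s)=\theta_{f_1,\phi}-\theta_{f_2,M(s)\phi},\qquad f_1=e^{st}1_{t\leq T},\quad f_2=e^{-st}1_{t>T}.
\end{equation}
See \cite[I.2.13, II.1.7, IV.1]{MW} for these facts.

\subsection{Absolute convergence}
Reduction theory says that for a connected reductive group $R$, the set $R(\BA)$ is the product of $R(k)$, the elements $e^X$ of a maximal split torus, and a compact set. Apply this to $M$, and use the Iwasawa decomposition and the compactness of $[N]$. We obtain a compact set $\Omega\subset\uG(\BA)$ such that every coset $P(k)g$ has a representative
\begin{equation}\label{rep}
n\,e^{t(g)\lambda_0+Y(g)}\,\omega,\qquad n\in N(\BA)\cap\Omega,\quad \omega\in\Omega,\quad \varpi(Y(g))=0.
\end{equation}
We fix one such representative in each coset. The rapid decay of cusp forms \cite[I.2.18]{MW} gives, for every $b>0$,
\begin{equation}\label{decay}
|\phi(g)|\ll_b e^{ct(g)-b|Y(g)|}.
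\end{equation}

There is also a constant $b_0$ such that
\begin{equation}\label{count}
\sum_{\gamma\in P(k)\back\uG(k)}e^{-b_0(|t(\gamma g)|+|Y(\gamma g)|)}\ll1\qquad\text{uniformly in }g.
\end{equation}
To see this, take a height $\|\cdot\|$ on $\uG(\BA)$ \cite[I.2.2]{MW}. The height of \eqref{rep} is at most exponential in $|t|+|Y|$. So it suffices to bound $\sum_{\gamma\in\uG(k)}\|\gamma g\|^{-2m}$ for one large $m$. Translating $g$ by $\uG(k)$, we may assume $\|g\|\leq2\|\gamma g\|$ for all $\gamma$. Then $\|\gamma\|\ll\|\gamma g\|^2$, and $\sum_\gamma\|\gamma\|^{-m}$ converges.

Call a measurable function $f$ \emph{admissible} if $|f(t)|\ll e^{-(b_0+c)|t|}$. For such $f$, \eqref{decay} and \eqref{count} show that $\theta_{f,\phi}$ stays bounded when every term is replaced by its absolute value. This justifies all the unfoldings below.

\subsection{Some results on automorphic L-functions}\label{sec L}
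Let $(\uG,M)$ be one of the six pairs in the table, with $\uG$ quasi-split and $\pi$ generic. Let $r_1,r_2,\dots$ be the constituents of the action of ${}^LM$ on the dual nilradical. Then $M(s)$ is the product of epsilon factors, the ratio
\begin{equation}\label{ratio}
\prod_i\frac{L(is,\pi,r_i)}{L(1+is,\pi,r_i)},
\end{equation}
and normalized local operators which are holomorphic for $\mathrm{Re}(s)\geq1/2$ (\cite{Sh90}, \cite[Theorem 4.7]{KK}). Thus a pole of $E(\phi,s)$ at $s_0$ is a pole of \eqref{ratio}. Since $\pi$ is unitary and $s_0$ is real, we need not distinguish $r_i$ from its dual.

The standard L-function of a generic cuspidal representation of a general linear, orthogonal or unitary group has no zero with $\mathrm{Re}(s)\geq3/2$. For $\GL_{2n}$, the function $L(s,\pi,\wedge^2)$ has no zero at $s=2$. Indeed, local factors never vanish, and the partial Euler products converge absolutely there, by the transfers \cite{CKPSS,KKr} and the bound $q_v^{1/2-\delta}$ on Satake parameters \cite{LRS}. Finally, for $\GL_{2n}$ the function $L(s,\pi)$ is entire, and $L(s,\pi,\wedge^2)$ has at most a simple pole at $s=1$ \cite{JS,Sh97}.

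\section{The period of a pseudo-Eisenstein series}

\subsection{The result}
We make the following assumption throughout this section.

\begin{assu}\label{assu}
\begin{enumerate}
\item There is $s_0>0$ with $\delta_{P_\uH}=\delta_P^{1/2}e^{s_0t}$ on $M_\uH(\BA)$.
\item Over $\bar k$, a cocharacter of $\uH$ which is $\uG$-conjugate to $\lambda$ is $\uH$-conjugate to $\lambda$.
\item Over $\bar k$, the space $\Fh^\perp$ contains no regular element of $\Fg$.
\end{enumerate}
\end{assu}

Regular elements form an open set and have abelian centralizers \cite{Ko}. So (3) holds as soon as a general element of $\Fh^\perp$ has a nonabelian centralizer in $\Fh$.

\begin{thm}\label{thm formula}
Suppose that $\pi_v$ is generic for some finite place $v$. There is a linear form $\ell$ on $\CA_\pi$ such that, for all admissible $f$ and all $\phi\in\CA_\pi$,
$$\int_{[\uH]}\theta_{f,\phi}(h)\,dh=\ell(\phi)\int_\BR f(t)e^{-s_0t}\,dt.$$
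If $\pi$ is $H_0$-distinguished, then $\ell\neq0$.
\end{thm}

We first explain how this produces the pole.

\begin{cor}\label{cor pole}
If $\pi$ is $H_0$-distinguished and generic at a finite place, then $E(\phi,s)$ has a pole at $s_0$ for some $\phi\in\CA_\pi$.
\end{cor}

\begin{proof}
The theorem applies to $\pi$ and to its conjugate $\pi'$; call the linear forms $\ell$ and $\ell'$. For $\mathrm{Re}(s)$ large the functions in \eqref{trunc} are admissible, so
$$\int_{[\uH]}\Lambda^TE(h,\phi,s)\,dh=\frac{e^{(s-s_0)T}}{s-s_0}\,\ell(\phi)-\frac{e^{-(s+s_0)T}}{s+s_0}\,\ell'(M(s)\phi).$$
This identity continues meromorphically. If $E(\phi,s)$ is holomorphic at $s_0$, then so are the left side and the last term, and therefore $\ell(\phi)=0$.
\end{proof}

\begin{rmk}\label{rmk Fubini}
In the applications $H_0$ is a normal subgroup of $\bar H$, apart from a central torus acting trivially in the unitary case. The integral over $[\bar H]$ can then be computed in stages, with the $H_0$-period of a translate as the inner integral. Hence $H$-distinction implies $H_0$-distinction.
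\end{rmk}

To prove Theorem \ref{thm formula}, we split the sum defining $\theta_{f,\phi}$ according to whether $\gamma\in P(k)\uH(k)$. The period becomes $I(f,\phi)+J(f,\phi)$, where
$$I(f,\phi)=\int_{P_\uH(k)\back\uH(\BA)}f(t(h))\phi(h)\,dh,\qquad
J(f,\phi)=\int_{[\uH]}\sum_{\substack{\gamma\in P(k)\back\uG(k)\\ \gamma\notin P(k)\uH(k)}}f(t(\gamma h))\phi(\gamma h)\,dh.$$
We compute $I$ and then show that $J=0$.

\subsection{The closed orbit}
The next computation is standard; compare \cite{JR92} and \cite[Lemma 5.8]{IY}.

\begin{lem}\label{lem main}
We have $I(f,\phi)=\ell(\phi)\int f(t)e^{-s_0t}dt$ for a linear form $\ell$, which is nonzero if $\pi$ is $H_0$-distinguished.
\end{lem}

\begin{proof}
Write $\uH(\BA)=P_\uH(\BA)K_\uH$ with $K_\uH$ a compact subgroup. By Assumption \ref{assu}(1),
$$I(f,\phi)=\int_{K_\uH}\int_{[M_\uH]}f(t(m)+t(\kappa))\,e^{-s_0t(m)}\phi_\kappa(m)\,dm\,d\kappa.$$
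Integrate over $[A]$ first. The remaining quotient is $[H_0]$, by Hilbert's Theorem 90. With suitable measures we obtain the formula, where
$$\ell(\phi)=\int_{K_\uH}p(\kappa)\,d\kappa,\qquad p(\kappa)=e^{s_0t(\kappa)}\CP_{H_0}(\phi_\kappa).$$

If $\pi$ is distinguished, choose $\phi$ with $p(1)\neq0$. The function $p$ is continuous on $(K_\uH\cap P(\BA))\back K_\uH$, which embeds in the compact space $P(\BA)\back\uG(\BA)$. So $p(\kappa)d\kappa$ defines a nonzero measure on that space. The $K$-finite functions are uniformly dense in the continuous ones, so one of them, say $\xi$, has nonzero integral. This integral is $\ell(\xi\phi)$.
\end{proof}

\subsection{The other orbits}
The following lemma says that the other orbits can reach a large height $t$ only by going far into the cusp of $M$, where $\phi$ is very small. The proof is of the type used for the Siegel finiteness property in reduction theory.

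\begin{lem}\label{lem sep}
There are $\epsilon,t_0>0$ with the following property. If $\gamma\in\uG(k)\smallsetminus P(k)\uH(k)$, $h\in\uH(\BA)$ and $t(\gamma h)\geq t_0$, then $|Y(\gamma h)|\geq\epsilon\,t(\gamma h)$.
\end{lem}

\begin{proof}
Otherwise there are $\gamma_i\notin P(k)\uH(k)$ and $h_i\in\uH(\BA)$ such that $t_i=t(\gamma_ih_i)\to\infty$ and $Z_i=t_i\lambda_0+Y(\gamma_ih_i)$ satisfies $Z_i/t_i\to\lambda_0$. Use \eqref{rep} and reduction theory for $\uH$. After changing $\gamma_i$ within its double coset, we have
$$\gamma_i\,e^{X_i}\omega_i'=n_i\,e^{Z_i}\omega_i,$$
with $X_i\in\Fa_\uH$ and with $n_i,\omega_i,\omega_i'$ in compact sets. For large $i$ the roots in $N$ are positive on $Z_i$, so $e^{-Z_i}n_ie^{Z_i}$ is bounded. Hence the elements $e^{-Z_i}\gamma_ie^{X_i}$ and their inverses stay in a compact set.

Choose a $k$-basis of $\Fg$ consisting of $A_0$-eigenvectors, with weights $\alpha_a$. Suppose that the matrix entry $\Ad(\gamma_i)_{ab}$ is nonzero. By the product formula, the same entry of $\Ad(e^{-Z_i}\gamma_ie^{X_i})$ is an idele of absolute value $e^{\alpha_b(X_i)-\alpha_a(Z_i)}$. This is bounded above, since the entry stays in a compact subset of $\BA$. The inverse is treated in the same way. Thus, for a constant $C$,
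\begin{equation}\label{entries}
\begin{aligned}
\Ad(\gamma_i)_{ab}\neq0&\ \Longrightarrow\ \alpha_b(X_i)\leq\alpha_a(Z_i)+C,\\
\Ad(\gamma_i^{-1})_{ba}\neq0&\ \Longrightarrow\ \alpha_a(Z_i)\leq\alpha_b(X_i)+C.
\end{aligned}
\end{equation}

Every column of $\Ad(\gamma_i)$ has a nonzero entry, so every root is bounded above on $X_i/t_i$. The roots span $\Fa_0^*$ and are stable under negation. Passing to a subsequence, we may therefore assume that $X_i/t_i\to\mu\in\Fa_\uH$. As there are only finitely many weights, for large $i$ the implications \eqref{entries} hold with $(X_i,Z_i,C)$ replaced by $(\mu,\lambda_0,0)$. The first then says that $\Ad(\gamma_i)$ maps $\Lie\,P(\mu)$ into $\Lie\,P$, and the second gives the reverse inclusion. Hence
$$\gamma_i^{-1}P\gamma_i=P(\mu).$$

The groups $P$ and $P(\mu)$ are conjugate and semi-standard, so $P(\mu)=P(w\lambda)$ for some $w$ in the Weyl group of $A_0$. Since $P$ is maximal, $w\lambda$ is a multiple of $\mu$, and so it is a cocharacter of $A_{0,\uH}$. By Assumption \ref{assu}(2), $\gamma_i^{-1}P\gamma_i$ is $\uH(\bar k)$-conjugate to $P$. In other words, $P\gamma_i$ is a $k$-point of the orbit $P_\uH\back\uH\subset P\back\uG$. Because $P_\uH$ is parabolic, $\uH(k)$ is transitive on these points. So $\gamma_i\in P(k)\uH(k)$, a contradiction.
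\end{proof}

\begin{cor}\label{cor decay}
If $f$ is bounded with compact support, then $J(f(\cdot-y),\phi)=O(e^{-my})$ as $y\to+\infty$, for every $m$.
\end{cor}

\begin{proof}
Only terms with $t=y+O(1)$ occur. By \eqref{decay} and Lemma \ref{lem sep}, for any $b>b_0$ each of them is
$$\ll e^{-b_0(t+|Y|)}\,e^{(c+b_0-(b-b_0)\epsilon)y}.$$
Sum using \eqref{count}, integrate over $[\uH]$, and take $b$ large.
\end{proof}

\subsection{Two local lemmas}
Let $F=k_v$ be a $p$-adic field over which $\uG$ is quasi-split. The reduction to stabilizers in the first lemma is as in Prasad \cite{P}, who treats symmetric subgroups; the appendix to that paper, by Sakellaridis, treats spherical ones. For the role of $\Fh^\perp$, compare \cite{BK,GS}.

\begin{lem}\label{lem Wh}
If $\sigma$ is an irreducible smooth representation of $\uG(F)$ and $\sigma^\vee$ is generic, then $\Hom_{\uH(F)}(\sigma,1)=0$.
\end{lem}

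\begin{proof}
Suppose not. Then $\sigma^\vee$ is a quotient of $C_c^\infty(\uH(F)\back\uG(F))$. So $\uH(F)\back\uG(F)$ carries a nonzero distribution which transforms by a generic character $\psi$ of $U(F)$, where $U$ is the unipotent radical of a Borel subgroup. By \cite[Theorems 6.9 and 6.15]{BZ76}, some single $U(F)$-orbit carries such a distribution. This means that $\psi$ is trivial on $U(F)\cap g^{-1}\uH(F)g$ for some $g\in\uG(F)$.

Let $\Fu\subset\Fb$ be the Lie algebras of $U$ and of the Borel subgroup. Write $\psi(\exp Z)=\psi_0(\langle e,Z\rangle)$, where $\psi_0$ is a nontrivial character of $F$ and $e$ is a principal nilpotent element in the sum of the negative simple root spaces. Then
$$e\in(\Fu\cap\Ad(g^{-1})\Fh)^\perp=\Fb+\Ad(g^{-1})\Fh^\perp.$$
So a conjugate of $\Fh^\perp$ meets $e+\Fb$. Every element of $e+\Fb$ is regular \cite{Ko}, and this contradicts Assumption \ref{assu}(3).
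\end{proof}

For a representation $\tau$ of $G_0(F)$, let $I_P(\tau,s)$ be the normalized induction of $\tau\otimes e^{st}$ to $\uG(F)$. It is generic if $\tau$ is \cite{Ro}.

\begin{lem}\label{lem generic}
Let $\tau$ be irreducible, unitary and generic. Then $\Hom_{\uH(F)}(I_P(\tau,s),1)=0$ for all but countably many $s\in i\BR$.
\end{lem}

\begin{proof}
The representation $I_P(\tau,s)$ is unitary, so its contragredient is its complex conjugate and is generic. By Lemma \ref{lem Wh} it suffices to prove irreducibility, which is Bruhat's classical argument.

By the geometric lemma \cite{BZ77}, the Jacquet module along $P$ has a filtration indexed by the double cosets $PwP$. The piece for $w=1$ is $\tau\otimes e^{st}$. On any other piece the exponents of $\lambda(a)$ are $\chi(a)|a|^{s\varpi(w^{-1}\lambda)}$, with $\chi$ in a finite set independent of $s$. Here $\varpi(w^{-1}\lambda)<\varpi(\lambda)$, since $\varpi$ and $\lambda$ are both dominant with stabilizer the Weyl group of $M$. So outside a countable set of $s$, these exponents differ from that of $\tau\otimes e^{st}$. By Frobenius reciprocity $I_P(\tau,s)$ then has only scalar endomorphisms, and being unitary it is irreducible.
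\end{proof}

\subsection{The proof of Theorem \ref{thm formula}}
By Lemma \ref{lem main}, it remains to show that $J(f,\phi)=0$. By dominated convergence we may assume that $f$ is bounded with compact support.

Write $t(M(k_v))=d\BZ$ with $d>0$. Let the ring $R=\BC[z,z^{-1}]$ act on functions by $(zf)(t)=f(t+d)$. For $x\in\uH(k_v)$, the function $g\mapsto t(gx)-t(g)$ comes from a locally constant function on the compact space $P(k_v)\back\uG(k_v)$, with values in $d\BZ$. Define $\phi_{x,j}\in\CA_\pi$ to be $\phi(gx)$ where this function equals $jd$, and $0$ elsewhere. For any function $f$ we then have the finite expansion
\begin{equation}\label{translate}
f(t(gx))\,\phi(gx)=\sum_j(z^jf)(t(g))\,\phi_{x,j}(g).
\end{equation}

Let $Q$ be the quotient of the $R$-module $R\otimes\CA_\pi$ by the relations
$$1\otimes\phi=\sum_jz^j\otimes\phi_{x,j},\qquad x\in\uH(k_v),\ \phi\in\CA_\pi.$$
The integral defining $J$ is invariant under $h\mapsto hx$. By \eqref{translate}, the linear form $q\otimes\phi\mapsto J(qf,\phi)$ therefore factors through $Q$.

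\emph{We claim that $Q$ is a torsion $R$-module.} Apply \eqref{translate} to the function $e^{st}$. It shows that a linear form on $Q/(z-e^{sd})Q$ is the same as an $\uH(k_v)$-invariant form on $e^{st}\CA_\pi$. This space is a direct sum of copies of $I_P(\pi_v,s)$. So Lemma \ref{lem generic} gives $Q=(z-a)Q$ for uncountably many $a\in\BC$. Given $u\in Q$, write $u=(z-a)u_a$ for each of them. Since $Q$ has countable dimension, there is a nontrivial finite relation $\sum_ac_au_a=0$. Multiplying it by $\prod_a(z-a)$, we find that the nonzero polynomial
$$\sum_ac_a\prod_{a'\neq a}(z-a')$$
kills $u$. This proves the claim. (The countability argument is the one familiar from Dixmier's form of Schur's lemma and from Bernstein's rationality principle.)

Now fix $\phi$ and put $J_j=J(z^{-j}f,\phi)$. By the claim, $1\otimes\phi$ is killed by some element $1+q_1z^{-1}+\dots+q_mz^{-m}$. Hence
$$J_j+q_1J_{j+1}+\dots+q_mJ_{j+m}=0\qquad\text{for all }j\in\BZ.$$
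Iterating gives $|J_0|\leq C^j\max(|J_j|,\dots,|J_{j+m}|)$ for a constant $C$ and all $j\geq0$. By Corollary \ref{cor decay}, the right side tends to $0$. Thus $J(f,\phi)=J_0=0$, and Theorem \ref{thm formula} is proved.\qed

\subsection{The local result}\label{sec local}
In this subsection the groups are defined over a $p$-adic field $F$, and they satisfy the local versions of Assumption \ref{assu}(1) and (3).

\begin{prop}\label{prop local}
Let $\tau$ be an irreducible tempered generic representation of $G_0(F)$ with a nonzero $H_0(F)$-invariant form $\beta$. If $s_0=1/j$ and the constituents of the dual nilradical are $r_1,\dots,r_j$, then $L(s,\tau,r_j)$ has a pole at $s=0$.
\end{prop}

\begin{proof}
By Assumption \ref{assu}(1), $\varphi\mapsto\int_{P_\uH(F)\back\uH(F)}\beta(\varphi(h))\,dh$ is an $\uH(F)$-invariant form on $I_P(\tau,s_0)$. It is nonzero by the argument of Lemma \ref{lem main}. The contragredient $I_P(\tau^\vee,-s_0)$ is generic, so $I_P(\tau,s_0)$ is reducible by Lemma \ref{lem Wh}. By the standard module theorem (\cite[Proposition 5.3]{CS}, \cite{HM,HO}), reducibility forces $\prod_iL(1-is,\tau,r_i)$ to have a pole at $s_0$. Tempered L-factors are holomorphic in the open right half-plane \cite{HO}, so the pole comes from $i=j$.
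\end{proof}

In each of the remaining sections we choose $(\uG,\uH,\lambda)$, identify $(G_0,H_0)$, and check Assumption \ref{assu}. Theorem \ref{thm pole} for that model then follows from Corollary \ref{cor pole} and Remark \ref{rmk Fubini}.

\section{The models $(\SO_{2n+1},\SO_{n+1}\times\SO_n)$ and $(\SO_{2n},\SO_{n+1}\times\SO_{n-1})$}

Let $W=W_1\oplus W_2$ be a quadratic space with $\dim W_1=n+1$ and $\dim W_2=n$ or $n-1$. Then $G=\SO(W)$ and $H=\SO(W_1)\times\SO(W_2)$. Let $D$ be a hyperbolic plane and $V_1=W_1\oplus D$. Take
$$\uG=\SO(V_1\oplus W_2),\qquad\uH=\SO(V_1),\qquad\lambda:\Gm\simeq\SO(D).$$
Then $(G_0,H_0)=(G,\SO(W_1))$.
\begin{enumerate}
\item If $a$ is the coordinate on $\SO(D)$, then $e^t=|a|$, $\delta_P=|a|^{\dim W}$ and $\delta_{P_\uH}=|a|^{n+1}$. So $s_0=1/2$ in the odd case and $s_0=1$ in the even case.
\item A conjugate of $\lambda$ lying in $\uH$ is given by an ordered pair of nonorthogonal isotropic lines in $V_1$. By Witt's theorem, and since $W_1\neq0$, the group $\SO(V_1)$ is transitive on such pairs.
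\item We have $\Fh^\perp=(V_1\otimes W_2)\oplus\wedge^2W_2$. A general element is fixed by the pointwise stabilizer of $\dim W_2$ general vectors of $V_1$. This is $\SO_3$ or $\SO_4$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm SO}]
The numerator of \eqref{ratio} is $L(s,\pi)\zeta_k(2s)$ in the odd case and $L(s,\pi)$ in the even case. By \S\ref{sec L} the denominator has no zero at $s_0$, so the numerator has a pole there. Both statements follow, since the pole of $\zeta_k$ is simple.
\end{proof}

Proposition \ref{prop local} with $j=1$ gives Theorem \ref{thm local} for $\SO_{2n}$.

\section{The model $(\RU_{2n},\RU_n\times\RU_n)$}

Repeat the construction of Section 4 with Hermitian spaces and $\dim W_1=\dim W_2=n$. Thus $\uG=\RU(V_1\oplus W_2)$ and $\uH=\RU(V_1)$, and $\lambda$ has weights $\pm1$ on $D$. With $S=(\Res_{k'/k}\Gm)/\Gm$ we have $(G_0,H_0)=(S\times G,S\times\RU(W_1))$. We extend $\pi$ trivially to the anisotropic torus $S$.
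\begin{enumerate}
\item We have $e^t=|a|_{k'}$, $\delta_P=|a|_{k'}^{2n+1}$ and $\delta_{P_\uH}=|a|_{k'}^{n+1}$. So $s_0=1/2$.
\item Over $\bar k$ the pair is $\GL_{n+2}\subset\GL_{2n+2}$. All cocharacters of $\GL_{n+2}$ with weights $(1,0,\dots,0,-1)$ are conjugate.
\item A general element of $\Fh^\perp$ is fixed by the stabilizer in $\GL_{n+2}$ of $n$ general vectors and $n$ general covectors. This is $\GL_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm U}]
The numerator of \eqref{ratio} is $L(s,\Pi)\zeta_k(2s)$, so $L(1/2,\Pi)\neq0$ as before.

We turn to the second statement. If $v_0$ is archimedean, then $n=1$ and $L(s,\Pi,\wedge^2)=\zeta_{k'}(s)$. So let $v_0$ be finite. At every finite split place, $\pi_v$ has a nonzero $\GL_n\times\GL_n$-invariant form, and hence is self-dual \cite[Theorem 1.1]{JR96}. A cuspidal representation of $\GL_{2n}(\BA_{k'})$ is determined by its components at almost all places split over $k$ \cite{Ra}. So $\Pi$ is self-dual.

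If $L(s,\Pi,\wedge^2)$ had no pole at $1$, all local parameters of $\Pi$ would be orthogonal \cite[Theorems 1.4.2 and 1.5.3]{Ar}. On the other hand, $L(s,\pi_{v_0},\wedge^2)$ has a pole at $0$, by the last paragraph of Section 6. This factor agrees with the one attached to the parameter of $\pi_{v_0}$ \cite{He}, so that irreducible parameter is symplectic. It cannot also be orthogonal.
\end{proof}

\section{The Jacquet--Guo model}

Take $\uH=\Res_{k'/k}\Sp_{2n}$, embedded in $\uG=\Sp_{4n}$ through the trace of the symplectic form. Let $\lambda$ have weights $\pm1$ on two complementary $k'$-Lagrangians. Then $M=G$ and $M_\uH=H$, so $H_0=\bar H$.
\begin{enumerate}
\item We have $e^t=|\det|$, $\delta_P=|\det|^{2n+1}$ and $\delta_{P_\uH}=|\det|^{n+1}$. So $s_0=1/2$.
\item Over $\bar k$ we have $\uH=\Sp(V')\times\Sp(V'')$. A cocharacter of $\uH$ with weights $\pm1$ is a pair of complementary Lagrangians in each of $V'$ and $V''$. These data form one orbit.
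\item We have $\Fh^\perp\simeq\Hom(V',V'')$. A general element is an orthogonal sum of $n$ isomorphisms between symplectic planes, so it is fixed by $\SL_2^n$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm JG}]
By \S\ref{sec L}, the numerator $L(s,\pi)L(2s,\pi,\wedge^2)$ of \eqref{ratio} has a pole at $1/2$. The first factor is entire and the second has at most a simple pole there. This gives both assertions.
\end{proof}

Over a $p$-adic field $F$, the same checks work for any quadratic \'etale algebra, including $F\times F$. Proposition \ref{prop local} with $j=2$ therefore gives Theorem \ref{thm local} for this model, and also for $H=\GL_n\times\GL_n$.

\section{The model $(\GE_6,A_1\times A_5)$}

Let $\Theta$ be an octonion algebra containing $B$. The group $G$ is the similitude group of the cubic norm on the Hermitian $3\times3$ matrices over $\Theta$. Let $\uG$ be the simply connected group of type $\mathrm{E}_7$ given by Freudenthal's construction. It has a maximal Levi subgroup $M$ with center $A\simeq\Gm$ and $M/A=G/A_G$. Let $\lambda:\Gm\simeq A$ be twice the minuscule coweight.

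The subgroup $\bar H\subset M/A$ has type $A_1\times A_5$ and full rank. Its factor of type $A_1$ therefore lifts to a subgroup $S=\SL_1(B)\subset M$ which is a root $\SL_2$ over $\bar k$. Let $\uH$ be the connected centralizer of $S$ in $\uG$. It has type $D_6$ and contains $A$, and $H_0$ is the factor of $\bar H$ of type $A_5$.
\begin{enumerate}
\item Since $H_0$ is semisimple, it suffices to evaluate at $\lambda(a)$. The groups $N$ and $N\cap\uH$ have dimensions $27$ and $15$, and $\lambda$ acts on them with weight $2$. So $\delta_P=|a|^{54}$ and $\delta_{P_\uH}=|a|^{30}$, while $e^t=|a|^3$. Thus $s_0=1$.
\item Identify weights with coweights. The Weyl conjugates of $\lambda/2$ are the weights of the $56$-dimensional representation, whose restriction to $S\times\uH$ is $(2\otimes12)\oplus(1\otimes32)$. Those lying in $\uH$ are the ones orthogonal to the root of $S$. They are the $32$ half-spin weights, which form one orbit under the Weyl group of $D_6$.
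\item We have $\Fh^\perp=\Fs\oplus\Fq$, where $\Fs=\Lie\,S$ and $\Fg=(\Fh\oplus\Fs)\oplus\Fq$ is the symmetric pair of type EVI. A general $y\in\Fq$ has centralizer $\mathfrak{sl}_2^3$ in $\Fh\oplus\Fs$, as the Satake diagram shows. The kernel of the projection of this centralizer to $\Fs$ contains $\mathfrak{sl}_2^2$. That kernel lies in $\Fh$ and centralizes all of $y+\Fs$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm E6}]
The ratio \eqref{ratio} is $L(s,\pi,\rho)/L(s+1,\pi,\rho)$. It has a pole at $s=1$, where the denominator is nonzero by hypothesis.
\end{proof}

Proposition \ref{prop local} with $j=1$ gives the last case of Theorem \ref{thm local}.

\section{The model $(\GL_4\times\GL_2,\GL_2\times\GL_2)$}

Let $\uH$ be the split group $\Spin_7$, let $\Delta$ be its spin representation, and let $D$ be a hyperbolic plane with trivial action. Then $\uH$ embeds in the adjoint group $\uG$ of $\SO(\Delta\oplus D)$.

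Write $\Spin_4\times\Spin_3=(\SL(U_0)\times\SL(U_2))\times\SL(U_1)$, where the $U_i$ are planes. The restriction of $\Delta$ to this group is $(U_0\otimes U_1)\oplus(U_2\otimes U_1)$. Let $\lambda$ be the coroot of $\SL(U_0)$. Its weight $1$ space in $\Delta\oplus D$ is $U_1$, and its weight $0$ space is
$$(U_2\otimes U_1)\oplus D\simeq\wedge^2(U_1\oplus U_2).$$
Hence $G_0=\PGL(U_1\oplus U_2)\times\PGL(U_1)$, and $H_0$ is the image of $\SL(U_1)\times\SL(U_2)$ under $(a,b)\mapsto(\mathrm{diag}(a,b),a)$. This is the derived group of $\bar H$.
\begin{enumerate}
\item Again $H_0$ is semisimple. The groups $N$ and $N\cap\uH$ are Heisenberg groups of dimensions $12+1$ and $6+1$. At $\lambda(a)$ we get $\delta_P=|a|^{14}$, $\delta_{P_\uH}=|a|^8$ and $e^t=|a|^2$. So $s_0=1/2$.
\item A cocharacter $(x_1,x_2,x_3)\in\BZ^3$ of $\Spin_7$ has weights $(\pm x_1\pm x_2\pm x_3)/2$ on $\Delta$. Their squares add up to $2\sum x_i^2$. For a conjugate of $\lambda$ this sum is $4$, so $x$ is a signed permutation of $(1,1,0)$.
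\item As an $\uH$-module, $\Fh^\perp$ is the sum of $\Delta\oplus\Delta$, the $7$-dimensional representation and a trivial line. Fixing the two spinors and then the vector, all general, gives the successive stabilizers $\mathrm{G}_2\supset\SL_3\supset\SL_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm GL4}]
The numerator of \eqref{ratio} is $L(s,\pi,\rho)\zeta_k(2s)$. By hypothesis the denominator has no zero at $1/2$. So the numerator has a pole there, and $L(1/2,\pi,\rho)\neq0$.
\end{proof}

\end{document}
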